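\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\IKf}{\mathsf{IK4}}
\newcommand{\IGL}{\mathsf{IGL}}
\newcommand{\IGLe}{\mathsf{IGL}^{\mathsf e}}
\newcommand{\KMGL}{\mathsf{KMGL}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\He}{\mathsf{H}^{\mathsf e}}
\newcommand{\Hk}{\mathsf{H}^{\triangle}}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\lob}{\mathsf{l\ddot{o}b}}
\newcommand{\Dia}{\Diamond}
\newcommand{\Lat}{\triangle}
\newcommand{\fm}{\mathrm{form}}
\newcommand{\upd}[3]{#1 \mathbin{\triangleright_{#2}} #3}
\newcommand{\rt}{\varepsilon}
\newcommand{\step}{\rightsquigarrow}

\begin{document}
\title{Satisfiers for Intuitionistic G\"odel-L\"ob Logics: Axiomatisation and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Satisfiers for Intuitionistic G\"odel-L\"ob Logics}
\institute{}
\maketitle

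\begin{abstract}
Expanding products of G\"odel-L\"ob frames give rise to an intuitionistic modal logic $\IGLe$ with box and diamond, and to its extension $\KMGL$ by the Kuznetsov-Muravitsky modality.
Chopoghloo, Fern\'andez-Duque, Joosten and Santiago-Fern\'andez leave open the axiomatisation of $\KMGL$ in its own language, and ask whether any logic of this family is decidable in primitive recursive time.
We solve both problems with the formula interpretation of the nested sequents that Marin and Padhiar use to realise intuitionistic modal logic.
We give finite axiomatisations of $\KMGL$ and $\IGLe$, and prove that $\IGLe$ is decidable in primitive recursive time.
The same method shows that $\IKf$ with L\"ob's axiom is complete for the logic $\IGL$ of Das, van der Giessen and Marin.
\end{abstract}

\section{Introduction}

The G\"odel-L\"ob logic $\mathsf{GL}$ is the logic of transitive frames without infinite paths.
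Its intuitionistic versions were long studied with the box as the only modality.
Das, van der Giessen and Marin~\cite{DGM} introduced a version with both box and diamond, in the tradition of Fischer Servi~\cite{FS} and Simpson~\cite{Sim}.
Their logic $\IGL$ is given by non-wellfounded proofs or by birelational models, rather than by axioms.
Aguilera and Pacheco~\cite{AP} found a cyclic proof system for it.
Very recently, Fern\'andez-Duque~\cite{FD26} applied Fine's selection method to $\IKf$ and $\IGL$; see~\cite{GKMS,Pia} for decision procedures for $\IKf$.

A second source of such logics is products with expanding domains.
Gabelaia, Kurucz, Wolter and Zakharyaschev~\cite{GKWZ} showed that expanding products of Noetherian frames are decidable, though in general not in primitive recursive time.
Chopoghloo, Fern\'andez-Duque, Joosten and Santiago-Fern\'andez~\cite{CFJS} study axiomatisations of classical bimodal logics of this kind.
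Through the G\"odel-Tarski translation they obtain an intuitionistic logic $\IGLe$, and its extension $\KMGL$ by the modality $\Lat$ of the Kuznetsov-Muravitsky logic~\cite{Mur}.
They record that no axiomatisation of $\KMGL$ in the intuitionistic language is known.
They also ask whether any of four logics, among them $\IGLe$ and $\KMGL$, is decidable in primitive recursive time~\cite[Question~10.4]{CFJS}.

The obstacle to a native axiomatisation is expressive.
A classical formula can describe a finite tree of worlds by saying what is true and what is false at each node.
An intuitionistic formula has no such access to falsity below a diamond.

Our terminology comes from justification logic.
Kuznets, Marin and Stra{\ss}burger~\cite{KMS} make a diamond explicit by a \emph{satisfier}, thought of as a model of the formula under it.
Marin and Padhiar~\cite{MP} extend this to $\mathsf{IK}$ by a \emph{local update} operation, which accounts for the axiom $(\Dia A\to\Box B)\to\Box(A\to B)$.
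In the nested sequents of Stra{\ss}burger~\cite{Str}, it absorbs a diamond bracket into a box bracket.
We use the formula interpretation of these sequents, as given in~\cite{MP}.
Here a satisfier is a finite tree of formulas, and its local update is a formula whose failure says that the tree occurs with \emph{one} prescribed formula false at \emph{one} prescribed node.
This much negative information is enough, because L\"ob principles can be applied to local updates.

We obtain finite axiomatisations of $\KMGL$ and $\IGLe$, and a primitive recursive decision procedure for $\IGLe$.
The construction behind the latter also axiomatises $\IGL$.
We have not compared this by-product with the full text of~\cite{FD26} and claim no priority for it.
The use of Kruskal's theorem in Section~\ref{sec:exp} goes back to~\cite{GKWZ}, and describing finite trees by formulas is in the spirit of simulation formulas~\cite{FD11}.
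Our axiom $\ax{cas}$ plays the part that Casari's formula plays in monadic intuitionistic logic~\cite{BBI}.

\section{Intuitionistic G\"odel-L\"ob Logics}

\subsection{Axiom Systems}

Formulas of the language $\mathcal L$ are generated by
\[ A ::= \bot \mid p \mid A\wedge A \mid A\vee A \mid A\to A \mid \Box A \mid \Dia A . \]
The language $\mathcal L^{\Lat}$ also has formulas $\Lat A$.
The system $\IKf$ extends intuitionistic propositional logic by the schemes in the left column of Fig.~\ref{fig:ax}.
Its rules are modus ponens and necessitation for $\Box$.
We study three extensions, the first two over $\mathcal L$ and the third over $\mathcal L^{\Lat}$:
\[
\HH=\IKf+\lob,\qquad \He=\HH+\ax{cas},\qquad
\Hk=\HH+\ax{km_1}\text{--}\ax{km_4}+\ax{com}+\ax{cr}.
\]

\begin{figure}[t]
\centering
\fbox{$
\begin{array}{r@{\ :\ }l@{\qquad}r@{\ :\ }l}
\ax{k_1}&\Box(A\to B)\to(\Box A\to\Box B) & \lob&\Box(\Box A\to A)\to\Box A\\
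\ax{k_2}&\Box(A\to B)\to(\Dia A\to\Dia B) & \ax{cas}&(\Box(B\vee(B\to A))\to\Box A)\to\Box A\\
\ax{k_3}&\Dia(A\vee B)\to(\Dia A\vee\Dia B) & \ax{km_1}&A\to\Lat A\\
\ax{k_4}&(\Dia A\to\Box B)\to\Box(A\to B) & \ax{km_2}&\Lat(A\to B)\to(\Lat A\to\Lat B)\\
\ax{k_5}&\Dia\bot\to\bot & \ax{km_3}&(\Lat A\to A)\to A\\
\ax{4_\Box}&\Box A\to\Box\Box A & \ax{km_4}&\Lat A\to(B\vee(B\to A))\\
\ax{4_\Dia}&\Dia\Dia A\to\Dia A & \ax{com}&\Lat\Box A\to\Box\Lat A\\
\multicolumn{2}{c}{} & \ax{cr}&\Dia\Lat A\to\Lat\Dia A
\end{array}$}
\caption{Axiom schemes}\label{fig:ax}
\end{figure}

\subsection{Models}

\begin{definition}[Model]
A \emph{model} $(W,\le,R,V)$ consists of a partial order $\le$ and a transitive relation $R$ on a set $W$ of points, and a valuation $V$ that is monotone along $\le$, such that:
\begin{description}
\item[(F1)] if $u\le u'$ and $uRv$, then $u'Rv'$ for some $v'\ge v$;
\item[(F2)] if $uRv$ and $v\le v'$, then $u'Rv'$ for some $u'\ge u$.
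\end{description}
The propositional connectives have their intuitionistic clauses.
We set $u\vDash\Dia A$ iff $v\vDash A$ for some $v$ with $uRv$, and $u\vDash\Box A$ iff $v\vDash A$ whenever $u\le u'Rv$.
\end{definition}

Truth persists along $\le$, and the composite ${\le};R$ is transitive by (F2).
A model is \emph{terminating} if ${\le};R$ has no infinite path.
It is \emph{strict} if it is terminating, $\le$ has no infinite strictly ascending chain, and in (F2) we can take $u'\ne u$ whenever $v'\ne v$.

\begin{definition}[Expanding model]
Call a strict partial order \emph{Noetherian} if it has no infinite ascending chain.
An \emph{expanding model} is given by a Noetherian order $(I,\prec)$ of \emph{moments} and a Noetherian order $(X_t,R_t)$ for each $t\in I$, where $(X_t,R_t)$ is a substructure of $(X_{t'},R_{t'})$ whenever $t\prec t'$.
Its points are the pairs $(t,x)$ with $x\in X_t$.
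We put $(t,x)\prec(t',x)$ iff $t\prec t'$, and $(t,x)R(t,y)$ iff $xR_ty$.
The order $\le$ is the reflexive closure of $\prec$, and $V$ is any monotone valuation.
Finally, $u\vDash\Lat A$ iff $v\vDash A$ for all $v\succ u$.
\end{definition}

The logic $\IGL$ consists of the $\mathcal L$-formulas valid in all terminating models~\cite{DGM}.
The logics $\IGLe$ and $\KMGL$ consist of the formulas of $\mathcal L$ and $\mathcal L^{\Lat}$, respectively, that are valid in all expanding models.
This unfolds the translation used in~\cite{CFJS}.
By Theorem~\ref{thm:fin} below, nothing changes if only finite expanding models are admitted.

\subsection{From Systems to Logics}

\begin{proposition}[Soundness]\label{prop:sound}
Every expanding model is strict.
The theorems of $\HH$, $\He$ and $\Hk$ are valid in all terminating, strict and expanding models, respectively.
\end{proposition}

The routine proof is in the Appendix.

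\begin{example}
The axiom $\ax{cas}$ is not in $\IGL$.
Take three points with $uRv$, $uRv'$ and $v\le v'$, and let $p$ hold only at $v'$.
This is a terminating model, and $u$ refutes $(\Box(p\vee(p\to\bot))\to\Box\bot)\to\Box\bot$.
\end{example}

Our main results are the following.

\begin{theorem}[Axiomatisation]\label{thm:ax}
The systems $\Hk$, $\He$ and $\HH$ prove exactly the formulas of $\KMGL$, $\IGLe$ and $\IGL$, respectively.
\end{theorem}

\begin{theorem}[Complexity]\label{thm:pr}
There is a primitive recursive function $b$ such that every $\mathcal L$-formula $A\notin\IGLe$ with $n$ subformulas fails in an expanding model with at most $b(n)$ points.
Hence $\IGLe$ is decidable in primitive recursive time.
\end{theorem}

From now on we fix a formula $A$.
We write $\Sigma$ for its set of subformulas and $n=|\Sigma|$.
The \emph{label} of a point $u$ is $\ell(u)=\{D\in\Sigma\mid u\vDash D\}$.

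\section{Satisfiers}

\subsection{Prime Theories}

Let $\mathsf L$ be one of $\HH,\He,\Hk$.
A \emph{prime theory} is a set of formulas that contains the theorems of $\mathsf L$, is closed under modus ponens, omits $\bot$, and contains a disjunct of each of its disjunctions.
We use the standard \emph{prime extension lemma}: if no finite conjunction from $\Gamma$ provably implies a finite disjunction from $\Delta$, then some prime theory contains $\Gamma$ and is disjoint from $\Delta$.

For prime theories, let $uRv$ mean that $\Box C\in u$ implies $C\in v$ and that $B\in v$ implies $\Dia B\in u$.
The next lemma is known~\cite{FS,Sim}; a proof is recalled in the Appendix.

\begin{lemma}[Canonical model]\label{lem:can}
The prime theories, with $\subseteq$ and $R$, form a model in which membership obeys the truth clauses for $\bot,\wedge,\vee,\to,\Box,\Dia$.
\end{lemma}

In this model $u\vDash F$ means $F\in u$, also when $F$ contains $\Lat$.

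\begin{lemma}[Witnesses]\label{lem:wit}
Let $u$ be a prime theory.
\begin{enumerate}
\item If $\Dia B\in u$, then there is $v$ with $uRv$, $B\in v$ and $\Dia B\notin v$.
\item If $\Box C\notin u$, then there are $u'\supseteq u$ and $v$ with $u'Rv$, $\Box C\in v$ and $C\notin v$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Suppose there is no such $v$.
The set $\{C\mid\Box C\in u\}$ is closed under conjunction.
The set $\{D\mid\Dia D\notin u\}$ contains $\bot$ and is closed under disjunction.
So the prime extension lemma gives $C$ and $D$ with $\Box C\in u$, $\Dia D\notin u$ and $\vdash C\wedge B\to D\vee\Dia B$.

Let $E=C\wedge\Box C\wedge B$.
By $\ax{4_\Box}$ and $\ax{k_2}$ we have $\vdash\Box C\wedge\Dia B\to\Dia E$.
Hence $\Dia E\in u$ and $\vdash E\to D\vee\Dia E$.
Let $F=(E\to D\vee\Dia D)$.
By $\ax{k_2}$, $\ax{k_3}$ and $\ax{4_\Dia}$,
\[ \vdash \Box F\wedge\Dia E\to\Dia D . \]
It follows that $\vdash\Box F\to F$, so $\vdash\Box F$ by necessitation and $\lob$.
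The displayed formula now gives $\Dia D\in u$, a contradiction.

2. By $\lob$, $\Box(\Box C\to C)\notin u$.
So there are $u\subseteq u_0Rv_0\subseteq v$ with $\Box C\in v$ and $C\notin v$.
Apply (F2). \qed
\end{proof}

\subsection{Local Update}

\begin{definition}[Satisfier]
A \emph{satisfier} $\mu$ is a finite rooted tree with a label $\ell_\mu(x)\subseteq\Sigma$ at each node $x$.
We write $\rt$ for the root, $|x|$ for the distance of $x$ from the root, and $\mu_x$ for the subtree at $x$.
Its formula is
\[ \fm(\mu)=\bigwedge\ell_\mu(\rt)\ \wedge\bigwedge_{y\text{ child of }\rt}\Dia\,\fm(\mu_y). \]
A \emph{placement} of $\mu$ in a model is a map $g$ from nodes to points such that $\ell_\mu(x)\subseteq\ell(g(x))$, and $g(x)Rg(y)$ whenever $y$ is a child of $x$.
It is \emph{exact} if $\ell_\mu(x)=\ell(g(x))$ for all $x$.
It is \emph{under} $u$ if $uRg(\rt)$.
\end{definition}

Clearly $u\vDash\fm(\mu)$ iff some placement $g$ of $\mu$ has $g(\rt)=u$.

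\begin{definition}[Local update]
For a node $x$ of $\mu$ and a formula $D$, let
\[
\upd{\mu}{x}{D}=
\begin{cases}
\fm(\mu)\to D &\text{if $x$ is the root,}\\
\fm(\mu)\to\Box(\upd{\mu_y}{x}{D}) &\text{if $y$ is the child of the root with $x$ in $\mu_y$.}
\end{cases}
\]
\end{definition}

\begin{example}
Satisfiers correspond to the left-hand nested sequents of~\cite{MP}.
Let $\mu$ be $p^\bullet,\langle q^\bullet\rangle,\langle r^\bullet\rangle$, and let $x$ be the node labelled $q$.
Then $\upd{\mu}{x}{D}$ is $p\wedge\Dia q\wedge\Dia r\to\Box(q\to D)$.
By $\ax{k_4}$ this is equivalent to $p\wedge\Dia r\to\Box(q\to D)$, the formula of the sequent $p^\bullet,\langle r^\bullet\rangle,[q^\bullet,D^\circ]$.
\end{example}

\begin{lemma}[Update Lemma]\label{lem:upd}
In any model, $u\nvDash\upd{\mu}{x}{D}$ iff there is a placement $g$ of $\mu$ with $u\le g(\rt)$ and $g(x)\nvDash D$.
\end{lemma}
\begin{proof}
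We use induction on $|x|$.
The case of the root is the clause for implication.
Otherwise let $y$ be the child of the root with $x$ in $\mu_y$, and let $F=\upd{\mu_y}{x}{D}$.

Given $g$, the inductive hypothesis yields $g(y)\nvDash F$.
So $g(\rt)$ satisfies $\fm(\mu)$ and refutes $\Box F$.

Conversely, if $u\nvDash\upd{\mu}{x}{D}$, there are $u\le u'Rv$ with $u'\vDash\fm(\mu)$ and $v\nvDash F$.
By the inductive hypothesis there is a placement $h$ of $\mu_y$ with $v\le h(y)$ and $h(x)\nvDash D$.
By (F2), $u''Rh(y)$ for some $u''\ge u'$.
Since $u''\vDash\fm(\mu)$, some placement of $\mu$ sends the root to $u''$.
Replace its restriction to $\mu_y$ by $h$. \qed
\end{proof}

\section{Completeness for Expanding Models}\label{sec:exp}

In this section $\mathsf L$ is $\He$ or $\Hk$, and we prove the following.

\begin{theorem}\label{thm:fin}
If $\mathsf L\nvdash A$, then $A$ fails in a finite expanding model.
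\end{theorem}

Each moment of the model will be a finite tree of prime theories.
Whenever a node needs a later moment, we move the whole tree to the last prime theory that refutes the corresponding local update.
That local update can then never fail again, and this makes the process stop.

\subsection{Later Theories}

A prime theory $u$ is \emph{maximal for} $F$ if $F\notin u$ and every prime theory properly containing $u$ contains $F$.
By Zorn's lemma, every prime theory omitting $F$ extends to one that is maximal for $F$.
The clause for implication gives:
\begin{equation}\label{eq:max}
\text{if $u$ is maximal for $F$ and $G\notin u$, then $(G\to F)\in u$.}
\end{equation}
For $\He$, let $u\sqsubset v$ mean $u\subsetneq v$.
For $\Hk$, let it mean that $\Lat C\in u$ implies $C\in v$.
In both cases $u\sqsubset v\subseteq v'$ implies $u\sqsubset v'$.

\begin{lemma}\label{lem:later}
\begin{enumerate}
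\item $u\subsetneq v$ implies $u\sqsubset v$, and $u\sqsubset v$ implies $u\subseteq v$.
\item If $u$ is maximal for $F$ and $u\sqsubset v$, then $F\in v$.
\item For $\Hk$: if $\Lat C\notin u$, then some $v\sqsupset u$ omits $C$.
\item For $\He$: if $u$ is maximal for $\Box F$, $uRv$ and $F\notin v$, then $v$ is maximal for $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\He$, items 1 and 2 are trivial, so consider $\Hk$.
Let $u\subsetneq v$, $B\in v\setminus u$ and $\Lat C\in u$.
Then $(B\to C)\in u$ by $\ax{km_4}$, so $C\in v$.
The other half of item~1 is $\ax{km_1}$.
For item~2, if $\Lat F\notin u$ then \eqref{eq:max} and $\ax{km_3}$ give $F\in u$, which is false; so $\Lat F\in u$.
For item~3, the set $\{B\mid\Lat B\in u\}$ is closed under consequence by $\ax{km_1}$ and $\ax{km_2}$, and we apply the prime extension lemma.

For item~4, \eqref{eq:max} and $\ax{cas}$ show that $\Box(B\vee(B\to F))\in u$ for every $B$.
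If $v\subsetneq v'$, pick $B\in v'\setminus v$.
Then $(B\to F)\in v$, so $F\in v'$. \qed
\end{proof}

\subsection{Progress}

\begin{definition}[Configuration]
A \emph{configuration} is a finite rooted tree $T$ with a map $f$ from nodes to prime theories such that:
\begin{description}
\item[(C1)] $f(x)Rf(y)$ whenever $y$ is a child of $x$;
\item[(C2)] if $\Dia B\in\Sigma\cap f(x)$, then $B\in f(y)$ for some child $y$ of $x$;
\item[(C3)] if $\Box C\in\Sigma$ and $f(x)$ is maximal for $\Box C$, then $C\notin f(y)$ for some child $y$ of $x$.
\end{description}
A \emph{demand} is a pair $(x,D)$ with $D\in\Sigma$ such that some $v\sqsupset f(x)$ omits $D$.
The \emph{satisfier of} $(T,f)$ is the tree $T$ with labels
$\ell(f(x))\cup\{C\mid\Lat C\in\ell(f(x))\}$.
\end{definition}

\begin{lemma}[Saturation]\label{lem:sat}
Every finite $(T,f)$ satisfying (C1) extends to a configuration with at most $(n+1)^n|T|$ nodes, by attaching new subtrees to its nodes.
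\end{lemma}
\begin{proof}
Give every node, old or new, one new child for each instance of (C2) and (C3), chosen by Lemma~\ref{lem:wit}.
For (C3), maximality forces the theory $u'$ of that lemma to be $f(x)$ itself.
Consider the number of formulas $\Dia B\in\Sigma\cap u$ plus the number of formulas $\Box C\in\Sigma\setminus u$.
By $\ax{4_\Dia}$ and $\ax{4_\Box}$ both sets shrink along $R$, and one of them shrinks properly at each new child.
So each old node grows into a tree of height and branching at most $n$, which has at most $(n+1)^n$ nodes. \qed
\end{proof}

\begin{lemma}[Progress]\label{lem:prog}
Let $(x,D)$ be a demand of a configuration $(T,f)$ with satisfier $\mu$.
There is a placement $g$ of $\mu$ in the canonical model such that $D\notin g(x)$, $f(\rt)\sqsubset g(\rt)$, and $g(\rt)$ is maximal for $\upd{\mu}{x}{D}$.
\end{lemma}
\begin{proof}
For $y$ on the path from $\rt$ to $x$, write $F_y=\upd{\mu_y}{x}{D}$.
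If $y\neq x$, write $y'$ for the next node on this path, so that $F_y=(\fm(\mu_y)\to\Box F_{y'})$.
We first show that some $v\sqsupset f(\rt)$ omits $F_\rt$.

\smallskip\noindent\emph{Case $\Hk$.}
We have $\Lat\fm(\mu_y)\in f(y)$ for every node $y$, by induction from the leaves.
Indeed, $f(y)$ contains $\Lat C$ for each $C\in\ell_\mu(y)$, by $\ax{km_1}$ and the definition of $\mu$.
For each child $c$ of $y$ it contains $\Dia\Lat\fm(\mu_c)$, hence $\Lat\Dia\fm(\mu_c)$ by $\ax{cr}$.
Finally, $\Lat$ preserves conjunctions.

Next, $\Lat F_y\notin f(y)$ for all $y$ on the path, by induction from $x$ to the root.
Since $(x,D)$ is a demand, $\Lat D\notin f(x)$, and so $\Lat F_x\notin f(x)$ by $\ax{km_2}$.
If $\Lat F_{y'}\notin f(y')$, then $\Box\Lat F_{y'}\notin f(y)$.
By $\ax{com}$ we get $\Lat\Box F_{y'}\notin f(y)$, and so $\Lat F_y\notin f(y)$ by $\ax{km_2}$.
Now apply Lemma~\ref{lem:later}(3) at the root.

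\smallskip\noindent\emph{Case $\He$.}
Here $f$ is a placement of $\mu$ with $D\notin f(x)$.
So for all $y$ on the path, $\fm(\mu_y)\in f(y)$ and, by Lemma~\ref{lem:upd}, $F_y\notin f(y)$.
Suppose there is no $v$ as required.
Then $f(\rt)$ is maximal for $F_\rt$.
If $y\ne x$ and $f(y)$ is maximal for $F_y$, then it is maximal for $\Box F_{y'}$, because it contains $\fm(\mu_y)$.
By Lemma~\ref{lem:later}(4), $f(y')$ is then maximal for $F_{y'}$.
Thus $f(x)$ is maximal for $F_x$, and hence for $D$.
This contradicts that $(x,D)$ is a demand.

\smallskip
In either case, extend $v$ to a theory $z$ that is maximal for $F_\rt$.
Then $f(\rt)\sqsubset z$.
Lemma~\ref{lem:upd} gives a placement $g$ with $z\subseteq g(\rt)$ and $D\notin g(x)$.
By the same lemma $F_\rt\notin g(\rt)$, so $g(\rt)=z$. \qed
\end{proof}

\subsection{Proving Completeness}

Let $z_0$ be a prime theory omitting $A$.
We build a tree $I(z_0)$ of moments $t$, each carrying a configuration $(T_t,f_t)$.
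The first moment carries the saturation of a single node mapped to $z_0$.
A moment $t$ has one immediate successor for each demand of $(T_t,f_t)$.
This successor carries the saturation of $(T_t,g)$, where $g$ is given by Lemma~\ref{lem:prog}.

A \emph{marked tree} is a satisfier $\mu$ with a pair $(x,D)$, where $x$ is a node and $D\in\Sigma$.
We view it as a tree with \emph{extended labels}, which also record whether a node is the root, and which carry $D$ at $x$ and a blank elsewhere.
There are at most $\lambda=2^{n+1}(n+1)$ extended labels.
A \emph{homomorphism} of marked trees is a map $h$ that preserves extended labels and sends each child of a node $y$ to a proper descendant of $h(y)$.

\begin{lemma}\label{lem:bad}
Let $t_0,t_1,\dots$ be a branch of $I(z_0)$.
Let $\mu^i$ be the satisfier at $t_i$, and let $(x_i,D_i)$ be the demand leading to $t_{i+1}$.
For $i<j$ there is no homomorphism from $(\mu^i,x_i,D_i)$ to $(\mu^j,x_j,D_j)$.
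Consequently $I(z_0)$ is finite.
\end{lemma}
\begin{proof}
Write $z_i=f_{t_i}(\rt)$ and $F=\upd{\mu^i}{x_i}{D_i}$.
The theory $z_{i+1}$ is maximal for $F$, and $z_{i+1}\sqsubset z_{i+2}\subseteq z_{j+1}$.
So $F\in z_{j+1}$ by Lemma~\ref{lem:later}(2).

Suppose $h$ is a homomorphism, and let $g$ be the placement of $\mu^j$ used to build $t_{j+1}$.
As $R$ is transitive, $g\circ h$ is a placement of $\mu^i$.
It sends the root to $z_{j+1}$ and sends $x_i$ to $g(x_j)$, which omits $D_j=D_i$.
By Lemma~\ref{lem:upd}, $F\notin z_{j+1}$, a contradiction.

By Kruskal's theorem~\cite{Kru}, in every infinite sequence of finite trees labelled from a finite set, some tree embeds into a later one, preserving labels and the proper descendant relation.
So all branches are finite.
Each moment has finitely many demands, so $I(z_0)$ is finite by K\"onig's lemma. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fin}]
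Choose a prime theory $z_0$ omitting $A$.
Order $I(z_0)$ by the proper descendant relation $\prec$.
Let $X_t=T_t$, with $R_t$ the proper descendant relation of $T_t$.
Let an atom hold at $(t,x)$ iff it belongs to $\ell(f_t(x))$.
By construction, $t\prec t'$ implies
\begin{equation}\label{eq:grow}
\ell(f_t(x))\cup\{C\mid\Lat C\in\ell(f_t(x))\}\subseteq\ell(f_{t'}(x)).
\end{equation}
So we have a finite expanding model.

We also need the following observation.
If $D\in\Sigma\setminus f_t(x)$, then $f_{t'}(x)$ is maximal for $D$ for some $t'\succeq t$.
To see this, take a last $t'\succeq t$ with $D\notin f_{t'}(x)$.
Then $(x,D)$ is not a demand at $t'$, and Lemma~\ref{lem:later}(1) applies.

We prove by induction on $D\in\Sigma$ that $(t,x)\vDash D$ iff $D\in f_t(x)$.
Atoms, $\bot$, $\wedge$ and $\vee$ are immediate.
\begin{itemize}
\item $D=B\to C$.
If $D\in f_t(x)$, use \eqref{eq:grow} and modus ponens.
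Otherwise some $f_{t'}(x)$ with $t'\succeq t$ is maximal for $D$.
It has an extension containing $B$ and omitting $C$.
This extension omits $D$, so it is $f_{t'}(x)$ itself.
\item $D=\Box C$.
If $D\in f_t(x)$, use \eqref{eq:grow}, (C1) and transitivity.
Otherwise use the observation and (C3).
\item $D=\Dia B$.
One direction is (C2), and the other follows from (C1) and transitivity.
\item $D=\Lat C$.
If $D\in f_t(x)$, use \eqref{eq:grow}.
Otherwise $(x,C)$ is a demand by Lemma~\ref{lem:later}(3), so $C\notin f_{t'}(x)$ at a successor $t'$ of $t$.
\end{itemize}
Hence $A$ fails at the root of the first moment. \qed
\end{proof}

\section{Bounding the Depth}

Kruskal's theorem gives no primitive recursive bound for trees of unrestricted height.
We now work in $\mathcal L$ and bound the height in terms of $n$ alone.
Let
\[ s=(2^n+1)^{(n+1)^n},\qquad N=2s(n+1). \]
Throughout this section, $M=(W,\le,R,V)$ is one of the following:
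\begin{description}
\item[(I)] the canonical model of $\HH$, in which case we let $\prec$ be $\le$;
\item[(II)] a finite expanding model, with its strict order $\prec$.
\end{description}
In both cases $u\prec u'$ implies $u\le u'$, the converse holds when $u\ne u'$, and $u_0\le u\prec u'\le u''$ implies $u_0\prec u''$.

\begin{theorem}\label{thm:depth}
If $A$ fails at a point of $M$, then some point of a terminating model satisfies $\Box^{N+1}\bot$ and refutes $A$.
In case (II) this model is strict.
\end{theorem}

The idea is to witness each modality by one of finitely many satisfiers, and to let that satisfier \emph{wait}, with its labels unchanged, while the point above it grows.
It stops waiting only by moving to a placement under which it will never be needed again.

\subsection{Flags}

Call a satisfier $\mu$ \emph{small} if:
\begin{itemize}
\item its height and branching are at most $n$;
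\item whenever $\Dia B\in\ell_\mu(x)$, some child of $x$ has $B$ in its label;
\item it has an exact placement in $M$.
\end{itemize}
We identify isomorphic satisfiers, so at most $s$ are small.

Every point of $M$ is the root of an exact placement of a small satisfier.
Indeed, $\Dia B$ always has a witness refuting $\Dia B$, by Lemma~\ref{lem:wit} in case (I) and by finiteness in case (II).
Such a witness has strictly fewer diamond formulas in its label, so we can iterate.

To each small $\mu$ we attach sets of points called \emph{flags}.
In case (I) there is one:
\[ K_\mu=\{u\mid u\vDash\Box(\upd{\mu}{x}{D})\text{ for some node $x$ and some }D\in\Sigma\setminus\ell_\mu(x)\}. \]
In case (II) there are two:
\begin{align*}
K_\mu&=\{u\mid \text{no exact placement of $\mu$ is under any }u'\succ u\},\\
E_\mu&=\{u\mid \text{no exact placement of $\mu$ is under any }u'\ge u\}.
\end{align*}
If a flag contains $u$, and $u\le v$ or $uRv$, then it contains $v$.
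This follows from persistence and $\ax{4_\Box}$ in case (I), and from transitivity and the strict form of (F2) in case (II).
The \emph{rank} $r(u)\le 2s$ is the number of flags that do not contain $u$.
It never increases along $\le$ or $R$.

\begin{definition}
Let $\mu$ be small.
The pair $(u,\mu)$ is \emph{pending} if $u\notin K_\mu$ and $u\vDash\Dia\fm(\mu)$.
An \emph{exit} for $(u,\mu)$ is a placement $g$ of $\mu$ under some $u'\succ u$ with $g(\rt)\in K_\mu$.
\end{definition}

\begin{lemma}\label{lem:flags}
\begin{enumerate}
\item If $(u,\mu)$ is pending and $D\in\Sigma\setminus\ell_\mu(x)$, then there is an exit $g$ for $(u,\mu)$ with $g(x)\nvDash D$.
\item If $uRv$, then there is a pending pair $(u,\mu)$ with $\ell_\mu(\rt)=\ell(v)$, or there is $v'$ with $uRv'$, $\ell(v')=\ell(v)$ and $r(v')<r(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item~2 we always take a small $\mu$ with an exact placement rooted at $v$.
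Then $u\vDash\Dia\fm(\mu)$ and $\ell_\mu(\rt)=\ell(v)$.

\smallskip\noindent\emph{Case (I).}
For item~1, let $F=\upd{\mu}{x}{D}$, so that $\Box F\notin u$.
By Lemma~\ref{lem:wit}(2) there are $u\le u'Rw$ with $\Box F\in w$ and $F\notin w$.
Lemma~\ref{lem:upd} gives a placement $g$ with $w\le g(\rt)$ and $g(x)\nvDash D$.
By (F2) it is under some $u''\ge u$, and $g(\rt)\in K_\mu$ since it contains $\Box F$.

For item~2, by Lemma~\ref{lem:upd}, $v$ refutes $\upd{\mu}{x}{D}$ for every node $x$ and every $D\in\Sigma\setminus\ell_\mu(x)$.
So $u\notin K_\mu$, and $(u,\mu)$ is pending.

\smallskip\noindent\emph{Case (II).}
For item~1, since $u\notin K_\mu$, there are exact placements of $\mu$ under points $u'\succ u$.
Among them choose $g$ whose root is maximal in the finite strict order ${\le};R$.
By (F2) and transitivity, an exact placement under some $z\ge g(\rt)$ would contradict this choice.
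So $g(\rt)\in E_\mu\subseteq K_\mu$, and $g(x)\nvDash D$ by exactness.

For item~2, if $u\notin K_\mu$ then $(u,\mu)$ is pending.
Otherwise, among the exact placements of $\mu$ under $u$, choose one whose root $v'$ is $R$-maximal.
No exact placement of $\mu$ is under $v'$, and $v'\in K_\mu$ because $u\in K_\mu$.
So $v'\in E_\mu$, whereas $u\notin E_\mu$.
Hence $r(v')<r(u)$. \qed
\end{proof}

\subsection{Waiting}

We define a structure $M^*$ with two kinds of points at each \emph{level} $k\in\{0,\dots,N\}$:
\begin{itemize}
\item \emph{plain} points $(u,k)$, labelled $\ell(u)$, where $(n+1)\,r(u)\le k$;
\item \emph{waiting} points $(u,\mu,x,k)$, labelled $\ell_\mu(x)$, where $(u,\mu)$ is pending, $x$ is a node of $\mu$, and $(n+1)\,r(u)\le k+|x|+1$.
\end{itemize}
We write $\ell(a)$ for the label of a point $a$, and make an atom true at $a$ iff it belongs to $\ell(a)$.
The order relates points of the same level in exactly the following cases:
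\[
\begin{array}{r@{\ \le\ }l@{\quad}l}
(u,k)&(u',k)&\text{if }u\le u',\\
(u,\mu,x,k)&(u',\mu,x,k)&\text{if }u\le u',\\
(u,\mu,x,k)&(z,k)&\text{if $g(x)\le z$ for some exit $g$ for $(u,\mu)$.}
\end{array}
\]
This is a partial order, since an exit for $(u',\mu)$ is an exit for $(u,\mu)$ when $u\le u'$.
Labels grow along it.
The relation $\step$ holds between points of adjacent levels in exactly the following cases:
\[
\begin{array}{l@{\qquad}r@{\ \step\ }l@{\quad}l}
\text{(a)}&(u,k+1)&(v,k)&\text{if }uRv,\\
\text{(b)}&(u,k+1)&(u,\mu,\rt,k),&\\
\text{(c)}&(u,\mu,x,k+1)&(u,\mu,y,k)&\text{if $y$ is a child of $x$.}
\end{array}
\]
The modal relation of $M^*$ is the transitive closure of $\step$.

If $(u,k)$ is a point and $u\le u'$, then $(u',k)$ is a point.
Moreover:
\begin{equation}\label{eq:exit}
\begin{gathered}
\text{if $(u,\mu,x,k)$ is a point, $g$ is an exit for $(u,\mu)$ and $g(x)\le z$,}\\
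\text{then $(z,k)$ is a point.}
\end{gathered}
\end{equation}
Indeed, $z$ lies in every flag containing $u$, and also in $K_\mu$.
So $(n+1)\,r(z)\le(k+|x|+1)-(n+1)\le k$.
We use these two facts tacitly in the next proof.

\begin{lemma}\label{lem:frame}
$M^*$ is a terminating model in which $\Box^{N+1}\bot$ holds everywhere.
In case (II) it is strict.
\end{lemma}
\begin{proof}
Conditions (F1) and (F2), and the strict form of (F2), pass from a relation to its transitive closure.
So we check them for a single step $a\step b$.
For steps of type (a) they are inherited from $M$.

\smallskip\noindent\emph{Type (b).}
Let $a=(u,k+1)$ and $b=(u,\mu,\rt,k)$.

For (F1), let $a'=(u',k+1)$ with $u\le u'$.
If $u'\notin K_\mu$, then $(u',\mu)$ is pending and we take $b'=(u',\mu,\rt,k)$.
If $u'\in K_\mu$, then $u'\neq u$, so $u\prec u'$.
Since $u'\vDash\Dia\fm(\mu)$, some placement $g$ of $\mu$ is under $u'$.
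Its root lies in $K_\mu$, so it is an exit for $(u,\mu)$.
Take $b'=(g(\rt),k)$.

For (F2), if $b'=(u',\mu,\rt,k)$, take $a'=(u',k+1)$.
If $b'=(z,k)$, then $u\prec u'Rg(\rt)\le z$ for some $u'$ and some exit $g$.
By (F2) in $M$, $u''Rz$ for some $u''\ge u'$.
Take $a'=(u'',k+1)$.

\smallskip\noindent\emph{Type (c).}
Let $a=(u,\mu,x,k+1)$ and $b=(u,\mu,y,k)$.
A move of either point to a waiting point with first component $u'$ is matched by the same move of the other.

For (F1), it remains to consider $a'=(z,k+1)$ with $g(x)\le z$ for an exit $g$.
By (F1) in $M$, $zRv$ for some $v\ge g(y)$.
Take $b'=(v,k)$.

For (F2), it remains to consider $b'=(v,k)$ with $g(y)\le v$ for an exit $g$.
By (F2) in $M$, $zRv$ for some $z\ge g(x)$.
Take $a'=(z,k+1)$.

\smallskip
The order preserves levels and $\step$ lowers them.
So $M^*$ is terminating and satisfies $\Box^{N+1}\bot$.
In case (II), $M^*$ is finite, and in each instance of (F2) above we have $a'\ne a$ whenever $b'\ne b$. \qed
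\end{proof}

\begin{lemma}[Truth]\label{lem:truth}
For every point $a$ of $M^*$ and $D\in\Sigma$, we have $a\vDash D$ iff $D\in\ell(a)$.
\end{lemma}
\begin{proof}
For $\alpha,\beta\subseteq\Sigma$, write $\alpha\ll\beta$ if both of the following hold:
\begin{itemize}
\item $\Box C\in\alpha$ implies $C\in\beta$ and $\Box C\in\beta$;
\item for $\Dia B\in\Sigma$, if $B\in\beta$ or $\Dia B\in\beta$, then $\Dia B\in\alpha$.
\end{itemize}
This relation is transitive, and $uRv$ implies $\ell(u)\ll\ell(v)$ in $M$.
We establish three facts.

\smallskip\noindent(i) \emph{If $a\step b$, then $\ell(a)\ll\ell(b)$.}
For type (a) this is clear.
For type (c), use an exact placement of $\mu$.
For type (b), the condition on diamonds follows from $u\vDash\Dia\fm(\mu)$.
Now let $\Box C\in\ell(u)$.
Every exit for $(u,\mu)$ satisfies both $C$ and $\Box C$ at its root.
By Lemma~\ref{lem:flags}(1), both formulas belong to $\ell_\mu(\rt)$.

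\smallskip\noindent(ii) \emph{If $D\in\Sigma\setminus\ell(a)$, then $a\le(z,k)$ for some plain point with $z\nvDash D$.}
This is trivial if $a$ is plain.
Otherwise it follows from Lemma~\ref{lem:flags}(1) and \eqref{eq:exit}.

\smallskip\noindent(iii) \emph{If $(u,k)$ is a point and $uRv$, then $(u,k)\step b$ for some $b$ with $\ell(b)=\ell(v)$.}
In either alternative of Lemma~\ref{lem:flags}(2) we have $r(u)\ge1$, so $k\ge1$.
Take $b=(u,\mu,\rt,k-1)$ in the first alternative and $b=(v',k-1)$ in the second.

\smallskip
We now use induction on $D$.
Every label is the label of a point of $M$, which settles $\bot$, $\wedge$ and $\vee$.
\begin{itemize}
\item $D=B\to C$.
If $D\in\ell(a)$, use that labels grow along $\le$.
Otherwise take $(z,k)$ from (ii) and $z'\ge z$ that satisfies $B$ and refutes $C$.
Then $(z',k)\ge a$ is a witness.
\item $D=\Box C$.
If $D\in\ell(a)$, use (i) and the growth of labels.
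Otherwise take $(z,k)$ from (ii) and $z\le z'Rv$ with $v\nvDash C$, and apply (iii) to $(z',k)$.
\item $D=\Dia B$.
If $a\vDash D$, then $D\in\ell(a)$ by (i).
Conversely, let $D\in\ell(a)$.
If $a$ is plain, use (iii).
If $a=(u,\mu,x,k)$, then $x$ has a child $y$ with $B\in\ell_\mu(y)$.
As $r(u)\ge1$ and $|x|<n$, we have $k\ge1$, and $(u,\mu,y,k-1)$ is a witness. \qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:depth}]
If $u\nvDash A$, then $(u,N)$ is a point of $M^*$ because $r(u)\le2s$.
Apply Lemmas~\ref{lem:frame} and~\ref{lem:truth}. \qed
\end{proof}

\subsection{Proving the Main Theorems}

\begin{proof}[of Theorem~\ref{thm:ax}]
Soundness is Proposition~\ref{prop:sound}.
Completeness of $\Hk$ and $\He$ is Theorem~\ref{thm:fin}.
If $\HH\nvdash A$, then $A$ fails in the canonical model of $\HH$, and so in a terminating model by Theorem~\ref{thm:depth}. \qed
\end{proof}

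\begin{proof}[of Theorem~\ref{thm:pr}]
Let $A\notin\IGLe$.
Then $\He\nvdash A$, so $A$ fails in a finite expanding model by Theorem~\ref{thm:fin}.
By Theorem~\ref{thm:depth}, $\Box^{N+1}\bot\to A$ fails in a strict model.
By Proposition~\ref{prop:sound}, this formula is not provable in $\He$.
So some prime theory $z_0$ of $\He$ contains $\Box^{N+1}\bot$ and omits $A$.

Consider the countermodel built on $I(z_0)$ in Section~\ref{sec:exp}, where $\Sigma$ is still the set of subformulas of $A$.
At every moment the root theory extends $z_0$.
Hence every tree $T_t$ has height at most $N$.

Define the \emph{type} of a node in a marked tree as its extended label together with the set of types of its children.
Roots of marked trees of height at most $k$ have at most $e_k$ types, where
\[ e_0=\lambda,\qquad e_{k+1}=\lambda\cdot2^{e_k}. \]
If the roots of two marked trees have the same type, there is a homomorphism between the trees: recursively send each child to a child of the same type.
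By Lemma~\ref{lem:bad}, every branch of $I(z_0)$ therefore has at most $e_N$ steps.

By Lemma~\ref{lem:sat}, each $T_t$ has at most $c=(n+1)^{n(e_N+1)}$ nodes, so each moment has at most $nc$ immediate successors.
The model thus has at most $b(n)=c\,(nc+1)^{e_N}$ points.
The function $b$ is primitive recursive, and so is a search through all expanding models of that size. \qed
\end{proof}

\section{Conclusion and Future Work}

Describing finite trees by formulas gives finite axiomatisations of $\KMGL$, $\IGLe$ and $\IGL$.
It also answers Question~10.4 of~\cite{CFJS} positively for $\IGLe$.
We have not determined the complexity of the other logics named in that question.
In particular, Theorem~\ref{thm:depth} does not cover $\KMGL$: a node that satisfies $\Lat C$ but not $C$ must change at the next moment, so it cannot wait.

\appendix
\section{Appendix}

\begin{proof}[of Proposition~\ref{prop:sound}]
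In an expanding model, (F1) and the strict form of (F2) hold because the structures $(X_t,R_t)$ grow with $t$.
Along an infinite path of ${\le};R$ the moment would eventually be constant, contradicting that $R_t$ is Noetherian.
So expanding models are strict.
The axioms and rules of $\IKf$ are sound in all models~\cite{Sim}.

\smallskip\noindent\emph{Axiom $\lob$ in terminating models.}
Let $u\vDash\Box(\Box B\to B)$ and suppose $u\nvDash\Box B$.
Among the ${\le};R$-successors of $u$ that refute $B$, take a maximal one, $v$.
As ${\le};R$ is transitive, $v\vDash\Box B$.
So $v\vDash B$, a contradiction.

\smallskip\noindent\emph{Axiom $\ax{cas}$ in strict models.}
Let $u\vDash\Box(B\vee(B\to C))\to\Box C$ and suppose $u\nvDash\Box C$.
We may take $u$ to be $\le$-maximal with these properties.
Let $u\le u'Rv$.
If $u'\ne u$, then $v\vDash C$.
If $u'=u$, then by strictness every point properly above $v$ is an $R$-successor of a point properly above $u$, and so satisfies $C$.
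In both cases $v\vDash B\vee(B\to C)$.
Hence $u\vDash\Box C$, a contradiction.

\smallskip\noindent\emph{The axioms for $\Lat$ in expanding models.}
Axiom $\ax{km_1}$ is persistence, and $\ax{km_2}$ is immediate.
For $\ax{km_3}$, a maximal point refuting $B$ satisfies $\Lat B$.
For $\ax{km_4}$, a point that satisfies $\Lat C$ and refutes $B$ satisfies $B\to C$.
For $\ax{com}$ and $\ax{cr}$, use that $xR_ty$ and $t\prec t'$ imply $xR_{t'}y$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:can}]
The propositional clauses are standard, and $R$ is transitive by $\ax{4_\Box}$ and $\ax{4_\Dia}$.
One direction of each modal clause is immediate from the definition of $R$.
For the rest we prove two claims.

First, suppose $\Dia\bigwedge\Gamma_0\in u$ for every finite $\Gamma_0\subseteq\Gamma$.
We claim that $uRv$ for some $v\supseteq\Gamma$.
Otherwise the prime extension lemma, with $\ax{k_3}$ and $\ax{k_5}$, gives $\vdash C\wedge\bigwedge\Gamma_0\to D$ for some finite $\Gamma_0\subseteq\Gamma$, where $\Box C\in u$ and $\Dia D\notin u$.
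This contradicts $\ax{k_2}$.
Taking $\Gamma=\{B\}$ gives the clause for $\Dia$.
Applying the claim at $u'$ with $\Gamma=v$ gives (F1).

Second, suppose $v$ is a prime theory containing $\{C\mid\Box C\in u\}$.
We claim that $u'Rv$ for some $u'\supseteq u$.
We need a prime theory that contains $u\cup\{\Dia B\mid B\in v\}$ and is disjoint from $\{\Box C\mid C\notin v\}$.
If there is none, then $(\Dia B\to\Box C)\in u$ for some $B\in v$ and $C\notin v$.
By $\ax{k_4}$ we get $\Box(B\to C)\in u$, so $C\in v$, a contradiction.
This claim gives (F2).
It also gives the clause for $\Box$: if $\Box D\notin u$, then $\{C\mid\Box C\in u\}$ extends to a prime theory omitting $D$. \qed
\end{proof}

\end{document}
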